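\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{restated}[2]{\par\medskip\noindent\textbf{#1~\ref{#2}.}\ \itshape}{\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\bK}{\mathbf K}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bT}{\mathbf T}
\newcommand{\br}{\mathbf r}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bd}{\mathbf d}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\title{Every scale in one class:\\ exact realisation of percolation universality classes\\ on hierarchical lattices}
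\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neroli found, with computer assistance, one percolation universality class of hierarchical lattices that contains incommensurate scales. We prove a general realisation theorem: throughout the interior of the range of possible critical dimensions, the scale and the three growth multipliers of a lattice can be prescribed exactly as large integers. Apart from classes that minimise the product of the ambient dimension and $\nu$, if any exist, a class contains three multiplicatively independent scales if and only if its dimensions are rational, and it then contains a power of every integer $b\ge2$. The corresponding question for two scales contains the Alaoglu--Erd\H os problem. We also prove that a continuous class invariant determined by substitution-multiplicative dimensions is a function of the ambient dimension alone. No proof uses a computer.
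\end{abstract}
\tableofcontents

\section{Introduction}

Hierarchical lattices were introduced as models on which renormalisation is exact \cite{BO,GK}. Hauser and Saxena \cite{HS} observed that their percolation exponents depend on more than their dimension. The rigorous theory began with the work of Hambly and Kumagai \cite{HK} on the diamond lattice. It was extended to general rule graphs by Alves, Baldasso, Moreira and Teixeira \cite{ABMT} and by Neroli \cite{N}.

Neroli showed that the exponents $\beta,\nu,\delta,\eta_{\mathrm{av}}$ carry the same information as three dimensions, and proved two negative results on the resulting universality classes. First, there are two lattices with the same $\nu$ and different mass dimensions on which all substitution-multiplicative dimensions agree \cite[Theorem~3.14]{N}. Second, the class with dimensions $(58/25,219/100,7/10)$ contains the pairwise incommensurate scales $(19\cdot661^k)^{100}$, $k\ge0$ \cite[Theorem~5.6]{N}. The second result rests on integer certificates for particular graphs. It leaves open which classes exist, which of them contain incommensurate scales, and which scales occur. These questions are the subject of this paper.

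\subsection{A key example}

Consider the exponents
\[
 \beta=1,\qquad \nu=1,\qquad \delta=3,\qquad \eta_{\mathrm{av}}=0 .
\]
We shall see that \emph{every} sufficiently large integer is the scale of a lattice with exactly these exponents. Likewise, Neroli's class contains the scale $b^{100}$ for every sufficiently large integer $b$. In contrast, no lattice has the mean-field values $\beta=1$, $\delta=2$, although they can be approached arbitrarily closely.

\subsection{Classical rules and their dimensions}

We use the setting of \cite{N}. A \emph{network} is a finite connected loopless multigraph with distinct terminals $s,t$, in which each edge lies on a simple terminal path. It is \emph{symmetric} if an involutive automorphism exchanges $s$ and $t$. A \emph{rule} is a simple symmetric network whose terminal distance and minimum terminal cut are both at least two.

Write $S[G]$ for the result of replacing each edge of $S$ by a copy of $G$, and $R^n$ for the $n$-fold iterate of $R$. The sequence $(R^n)$ generated by a rule is a \emph{classical EIGS hierarchical lattice} (EIGS stands for edge iterated graph system).

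Let $\varphi_R(p)$ be the probability that the terminals are connected, and let $p_c$ be its fixed point in $(0,1)$. Four numbers are attached to $R$: the terminal distance or \emph{scale} $\ell_R$, the number of edges $m_R$, the growth rate $\rho_R$ of the critical terminal clusters, and $\lambda_R=\varphi_R'(p_c)$. The ambient, mass and pivotal dimensions form the \emph{triple}
\[
 (x,y,z)=\frac{(\log m_R,\ \log\rho_R,\ \log\lambda_R)}{\log\ell_R}.
\]
By \cite[Theorems~3.5, 3.6 and~3.9]{N},
\[
 \nu=\frac1z,\qquad \beta=\frac{x-y}{z},\qquad \delta=\frac{y}{x-y},\qquad \eta_{\mathrm{av}}=2+x-2y,
\]
and two rules lie in the same \emph{critical-exponent universality class} exactly when their triples agree. We identify a class with its triple. Let $\mathcal D\subset\mathbb R^3$ be the closure of the set of all classes, and let $u_*$ be the infimum of $x/z=x\nu$ over all classes.

\subsection{Main results}

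Our central result says that, inside $\mathcal D$, there is no arithmetic obstruction to prescribing integer multipliers.

\begin{restated}{Theorem}{thm:exact}
For every interior point $(x,y,z)$ of $\mathcal D$ there are $\varepsilon>0$ and $\ell_0$ with the following property. Let $\ell\ge\ell_0$ and $m,\rho,\lambda$ be positive integers such that $\log_\ell m$, $\log_\ell\rho$, $\log_\ell\lambda$ are within $\varepsilon$ of $x,y,z$. Then some rule $R$ has $p_c=1/2$ and $(\ell_R,m_R,\rho_R,\lambda_R)=(\ell,m,\rho,\lambda)$.
\end{restated}

The next theorem shows how widely this applies.

\begin{restated}{Theorem}{thm:range}
The set $\mathcal D$ is convex, and $2\le u_*\le3$. Every class satisfies $x>y>\max\{1,2z\}$ and $z>0$. Every triple satisfying these inequalities and $x>3z$ is interior to $\mathcal D$, and so is every class with $x/z>u_*$.
\end{restated}

In particular, rational classes are dense in $\mathcal D$. Positive rational numbers $\beta\ge1$, $\nu$, $\delta$ are the exponents of some lattice if and only if $\beta\delta>\max\{2,\nu\}$. The triples $(4,3,1)$ and $(58/25,219/100,7/10)$ are interior, which gives the examples above.

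\begin{restated}{Theorem}{thm:scales}
For a class with $x/z>u_*$, the following are equivalent:
\textup{(i)} $x,y,z$ are rational;
\textup{(ii)} there is an integer $k\ge1$ such that $b^k$ is a scale of the class for every integer $b\ge2$;
\textup{(iii)} the class contains three multiplicatively independent scales.
\end{restated}

The implication (iii)$\Rightarrow$(i) is due to Neroli, who derived it from the six exponentials theorem. Neroli also noted that the four exponentials conjecture would allow ``three'' to be replaced by ``two'', and asked whether an irrational class can contain incommensurate scales \cite[Section~5.2]{N}. Theorem~\ref{thm:AE} shows that, for irrational ambient dimension, this question is \emph{equivalent} to the integer form of an open problem of Alaoglu and Erd\H os \cite{AE,Wal}. A negative answer would prove that $2^t,3^t\in\Z$ forces $t\in\Z$.

Finally, we strengthen Neroli's first result.

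\begin{restated}{Theorem}{thm:mult}
For every $(x,y,z)\in\mathcal D$ there are rules $R_n,R_n'$, on which all substitution-multiplicative dimensions agree, whose triples tend to $(x,y,z)$ and $(x,1,0)$ respectively. Hence a continuous function on $\mathcal D$ whose value at a rule is determined by these dimensions depends only on $x$.
\end{restated}

This is best possible, since $x$ is itself such a dimension.

We take from \cite[Section~5.1]{N} the three-slot Wheatstone operation, its linear response formulas, and the idea of fixing the mass growth through a prescribed positive eigenvector. The iterated networks of Section~\ref{sec:range} follow the amplification method of Moore and Shannon \cite{MS}; see also \cite{Val,Bop,DZ}. Section~\ref{sec:discussion} lists what we do not prove.

\section{Preliminaries: responses of two-terminal networks}

Subsection~\ref{sec:live} describes how pivotal edges and cluster mass behave under substitution. Subsection~\ref{sec:frames} introduces the graphs from which our rules are built. We use the supremum norm $|\cdot|$ on vectors and the maximum row sum $\|\cdot\|$ on matrices.

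\subsection{Pivotal and live edges}\label{sec:live}

Let $C_s,C_t$ be the open clusters of the terminals. An edge is \emph{live} if it has an endpoint in $C_s\cup C_t$; this does not depend on its own state. For a set $H$ of edges, let $I(H)$ and $\mu(H)$ be the expected numbers of pivotal and live edges in $H$. Thus $I(H)\le\mu(H)\le|H|$, and $I(G)=\varphi_G'(p)$ by Russo's formula. We call $I_e=I(\{e\})$ the \emph{influence} of $e$.

We use the following facts from \cite[Theorems~2.4, 2.8, 2.17, Corollary~2.5, Proposition~2.11 and Lemma~3.2]{N}; for the first, see also \cite{ABMT}.

\begin{proposition}[\cite{N}]\label{prop:known}
Let $R$ be a rule.
\begin{enumerate}
\item The fixed point $p_c\in(0,1)$ is unique and $\lambda_R>1$. In $(0,1)$, we have $\varphi_R(p)<p$ below $p_c$ and $\varphi_R(p)>p$ above it.
\item At $p_c$, the live edges of $R^n$ have the law of generation $n$ of a Galton--Watson process with three types $c,b,u$, where type $c$ means open. The offspring of a type-$c$ parent are the live edges of $R$ conditioned on terminal connection. The mean matrix $\mathbf M$ is primitive, with spectral radius $\rho_R<m_R$, and $(1-p_c,-p_c,-p_c)^{\mathsf T}$ is an eigenvector of $\mathbf M$ with eigenvalue $\lambda_R$.
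\end{enumerate}
\end{proposition}

In particular $\mu(R^n)\asymp\rho_R^n$ at $p_c$. The weak form $\lambda_R^2\le\rho_R$ of the next bound is an instance of the O'Donnell--Servedio inequality \cite{OS}. Strictness comes from a variance recursion of Kesten--Stigum type \cite{KS}.

\begin{proposition}\label{prop:ineq}
Every class satisfies $x>y>\max\{1,2z\}$ and $z>0$.
\end{proposition}
\begin{proof}
Primitivity gives $\rho_R>\mathbf M_{cc}\ge\ell_R$. It remains to prove $\lambda_R^2<\rho_R$. Let $\Sigma_n$ be the sum of $\mathbf 1_{\{e\text{ open}\}}-p_c$ over the live edges of $R^n$. Exploring $C_s\cup C_t$ one edge at a time reveals exactly these edges, so $\Sigma_n$ is a stopped martingale and
\[
 \mathbb E\Sigma_n^2=p_c(1-p_c)\mu(R^n)=O(\rho_R^n).
\]
In the branching process, the conditional mean of $\Sigma_{n+1}$ given generation $n$ is $\lambda_R\Sigma_n$. Each type-$c$ parent contributes a fixed positive conditional variance, because its children may be all open or all open but one. Hence $\mathbb E\Sigma_{n+1}^2\ge\lambda_R^2\,\mathbb E\Sigma_n^2+c\rho_R^n$ for some $c>0$. If $\lambda_R^2\ge\rho_R$, then $\rho_R^{-n}\mathbb E\Sigma_n^2$ is unbounded, a contradiction.
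\end{proof}

For an edge $e$, with the clusters computed after deleting $e$, put
\[
 N_e=\begin{pmatrix}
 \mathbb P(|e\cap C_s|=1)&\mathbb P(|e\cap C_s|=2)\\
 \mathbb P(|e\cap(C_s\cup C_t)|=1)&\mathbb P(|e\cap(C_s\cup C_t)|=2)
 \end{pmatrix},\qquad N_H=\sum_{e\in H}N_e .
\]
Then $\|N_H\|=\mu(H)$. For a rule and $0<p<1$, all entries of $N_R$ are positive. To see this, take an edge at $s$, and let the other edges be all closed or all open.

\begin{lemma}\label{lem:subst}
Let $G$ arise from a network $S$ by replacing each edge $e$ by a symmetric network $G_e$. Compute $I_e$ and $N_e$ in $S$ with edge probabilities $\varphi_{G_e}(p)$. Then
\[
 \varphi_G'=\sum_eI_e\,\varphi_{G_e}',\qquad N_G=\sum_eN_eN_{G_e}.
\]
The second identity also holds for weighted sums, if the weights on the edges of each $G_e$ are invariant under its involution. For a rule at $p_c$, the spectral radius of $N_R$ is $\rho_R$, and $\mu(R)/2\le\rho_R\le\mu(R)$.
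\end{lemma}
\begin{proof}
The first identity is the chain rule. For the second, fix an edge $f$ of $G_e$ and condition on the edges outside $G_e$. They join $s$ to neither, one or both of the terminals of $G_e$. Accordingly, $C_s$ meets $G_e-f$ in the empty set, in the cluster of that one terminal, or in the union of both terminal clusters. The same holds for $C_s\cup C_t$. The probabilities of the last two cases are the entries of $N_e$. After summing over $f$, symmetry makes it irrelevant which terminal occurs in the second case.

At $p_c$ it follows that $\|N_R^n\|=\mu(R^n)\asymp\rho_R^n$, which identifies the spectral radius. By symmetry, both row sums of $N_R$ lie in $[\mu(R)/2,\mu(R)]$.
\end{proof}

\subsection{Frames and blocks}\label{sec:frames}

Put $\D=\Z[1/2]$. The \emph{value} of a network $G$ is $\varphi_G(1/2)$.

\begin{definition}
A \emph{frame} is a symmetric network of value $1/2$, with a chosen involution. Its \emph{slots} are the orbits of edges under the involution. The \emph{kernel} of a slot is the $3\times3$ matrix $\sum_e\diag(I_e,N_e)$, summed over the slot at $p=1/2$. A \emph{block} is a simple frame, and we write $\lambda_G=\varphi_G'(1/2)$ for a block $G$.
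\end{definition}

The single edge $E$ is a block. Any other block has neither a terminal edge nor a bridge, since its value is $1/2$, so it is a rule with $p_c=1/2$. To \emph{fill} a slot is to replace its edges by copies of one block. Filling the slots of a frame gives a block, provided that no two parallel edges are both filled with $E$.

The Wheatstone bridge $W$ has vertices $s,t,1,2$ and edges $s1,2t,1t,s2,12$. For networks $A,B$ and a symmetric network $C$, let $W(A,B,C)$ have copies of $A$ on $s1,2t$, copies of $B$ on $1t,s2$, and $C$ on $12$. The copies are inserted so that $(s\,t)(1\,2)$ extends to an involution. Listing the four terminal paths of $W$ gives
\begin{equation}\label{eq:dist}
 \ell_{W(A,B,C)}=\ell_A+\ell_B\qquad\text{if }|\ell_A-\ell_B|\le1 .
\end{equation}
If $A,B,C$ have values $a,b,c$, then $W(A,B,C)$ has value
\begin{equation}\label{eq:value}
 c(a+b-ab)^2+(1-c)\bigl(1-(1-ab)^2\bigr).
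\end{equation}
When $a+b=1$ and $c=1/2$, this equals $1/2$, and its partial derivatives in $a$ and in $b$ both equal $1-ab\ge3/4$. In particular $W(A,B,E)$ is then a frame.

In $W$, the edges $s1,2t,12$ have influences $3/8,3/8,1/8$, and $16N_e$ equals $\mat{11}{5}{5}{11}$, $\mat{7}{4}{5}{11}$, $\mat{6}{6}{6}{9}$ respectively. So each outer slot has kernel $\bK$ and the central slot has kernel $\bJ$, where
\[
 \bK=\diag(\tfrac34,K),\quad K=\frac1{16}\begin{pmatrix}18&9\\10&22\end{pmatrix},\qquad
 \bJ=\diag(\tfrac18,J),\quad J=\frac1{16}\begin{pmatrix}6&6\\6&9\end{pmatrix}.
\]

The following construction is due to Wilhelm and Bruck \cite{WB}.

\begin{lemma}\label{lem:dyadic}
Every $a\in2^{-k}\Z\cap(0,1)$ is the value of a network $Q_a$ with at most $k$ edges, total influence at most $2$, and an edge of influence $2\min\{a,1-a\}$. If $a\ge1/4$, its terminal distance is at most $2$.
\end{lemma}
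\begin{proof}
Take $Q_{1/2}=E$. For $a<1/2$, put an edge in series with $Q_{2a}$. For $a>1/2$, put an edge in parallel with $Q_{2a-1}$. The new edge has the stated influence, and all the old influences are halved.
\end{proof}

\section{What multiplicative dimensions can classify}

A \emph{substitution-multiplicative dimension} has the form $\log F(R)/\log\ell_R$, where $F$ is a positive function on rules with $F(S[G])=F(S)F(G)$. Such dimensions cannot see the order of substitutions. We use a change of order to move the critical point away from the window in which a large factor is active. The dependence of the critical point on the innermost factor is also the theme of the locality theorem in \cite{ABMT}.

\begin{theorem}\label{thm:mult}
For every $(x,y,z)\in\mathcal D$ there are rules $R_n,R_n'$, on which all substitution-multiplicative dimensions agree, whose triples tend to $(x,y,z)$ and $(x,1,0)$ respectively. Hence a continuous function on $\mathcal D$ whose value at a rule is determined by these dimensions depends only on $x$.
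\end{theorem}
\begin{proof}
By a diagonal argument, we may assume that $(x,y,z)$ is the triple of a rule $G$, with data $\ell,m,\rho,\lambda,p_c$.

\emph{Two orders.} Choose rules $A_1,A_2,A_3$ with critical points $p_1<p_2<p_c<p_3$. This is possible because the critical point of $k$ parallel two-edge paths tends to $0$, while that of two parallel $k$-edge paths tends to $1$. As $j\to\infty$, Proposition~\ref{prop:known} shows that the critical point of $S=A_1^j[A_3^j]$ tends to $p_3$ and that of $S'=A_3^j[A_1^j]$ tends to $p_1$. Fix $j$ such that the former exceeds $p_c$ and the latter, $p'$, is below $p_2$.

\emph{The large factor.} Let $\Gamma_n=A_2^{\lceil\sqrt n\rceil}$. Let $P_n$ consist of $\ell^n$ graphs in series, each made of $n^2$ parallel two-edge paths. Put $\Gamma_n,G^n,\Gamma_n$ in series, add a single edge in parallel, and attach a copy of $P_n$ in series at each end. The result $X_n$ is a rule with scale $4\ell^n+1$ and $m^{n+o(n)}$ edges. Set $R_n=S[X_n]$ and $R_n'=S'[X_n]$. They have the same three factors, so all multiplicative dimensions agree on them. Both ambient dimensions tend to $x$.

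Call a quantity negligible if it is $o(e^{-Cn})$ for every $C$. Locally uniformly in $p$, the following are negligible: $1-\varphi_{P_n}$ on $(0,1)$; $\varphi_{\Gamma_n}$ on $(0,p_2)$; and $1-\varphi_{\Gamma_n}$ on $(p_2,1)$. For the last two we use $\varphi_{A_2}(p)=O(p^2)$ and $1-\varphi_{A_2}(p)=O((1-p)^2)$. Russo's formula gives $p\varphi_H'\le m_H\varphi_H$ and $(1-p)\varphi_H'\le m_H(1-\varphi_H)$ for any network $H$. So, up to negligible errors in value and derivative,
\[
 \varphi_{X_n}(p)=p\quad(p<p_2),\qquad
 \varphi_{X_n}(p)=p+(1-p)\varphi_{G^n}(p)\quad(p>p_2).
\]
Also, $\rho_{R_n}\asymp\mu(X_n)$ and $\lambda_{R_n}\asymp\varphi_{X_n}'$ at the critical point of $R_n$, provided that this point stays away from $0$ and $1$. This follows from Lemma~\ref{lem:subst}, and the same holds for $R_n'$.

The critical point of $R_n'$ tends to $p'$. There $\varphi_{X_n}'\to1$. The copy of $G^n$ is reached with negligible probability, so $\mu(X_n)=\ell^{n+o(n)}$. Thus the triple of $R_n'$ tends to $(x,1,0)$.

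We have $\varphi_{R_n}(p)\to\varphi_S(p)<p$ on $(p_2,p_c)$ and $\varphi_{R_n}(p)\to1$ above $p_c$. So the critical point $q_n$ of $R_n$ tends to $p_c$. Then $\varphi_{X_n}(q_n)\to\varphi_S^{-1}(p_c)\in(p_c,1)$, and $\varphi_{G^n}(q_n)$ has a limit in $(0,1)$. Backward iterates of $\varphi_G$ converge to $p_c$, so any neighbourhood of $p_c$ contains all but boundedly many of the points $\varphi_{G^i}(q_n)$, $i<n$. By Lemma~\ref{lem:subst} and the positivity and continuity of $N_G(p)$, at $q_n$ we have $\varphi_{G^n}'=\lambda^{n+o(n)}$ and $\mu(G^n)=\rho^{n+o(n)}$. With probability tending to one, the terminals of $G^n$ are joined to $s$ and $t$ from outside. The rest of $X_n$ has $\ell^{n+o(n)}$ edges, and $\rho>\ell$. Hence the triple of $R_n$ tends to $(x,y,z)$.

A function $f$ as in the statement therefore satisfies $f(x,y,z)=f(x,1,0)$.
\end{proof}

\section{Which dimensions can occur}\label{sec:range}

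This section concerns growth rates only. We define an open set $\mathcal U$ of triples and show that it contains every class with $x/z>u_*$. Section~\ref{sec:exact} identifies $\mathcal U$ with the interior of $\mathcal D$.

\begin{definition}
A pair $(u,v)$ is \emph{feasible} if there are finite two-terminal multigraphs $G_n$, parameters $p_n$ in a compact subset of $(0,1)$, and edge sets $H_n$ such that
\[
 I(H_n)\to\infty,\qquad |H_n|\le I(H_n)^{u+o(1)},\qquad \mu(H_n)\le I(H_n)^{v+o(1)} .
\]
Let $\mathcal U$ be the set of $(x,y,z)$ such that $x>y>1$, $z>0$, and $uz<x$, $vz<y$ for some feasible pair $(u,v)$.
\end{definition}

Feasible pairs have $u,v\ge1$. Taking all edges of $R^n$ shows that $(x/z,y/z)$ is feasible for every class.

\subsection{Amplifiers}

\begin{lemma}\label{lem:amp}
Let $(u,v)$ be feasible and $\varepsilon>0$. There is $C$ such that for every real $T\ge1$ some block $A$ satisfies
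\[
 |\lambda_A-T|\le C,\qquad m_A\le CT^{u+\varepsilon},\qquad \mu(A)\le CT^{v+\varepsilon}.
\]
Consequently, the set of feasible pairs is convex.
\end{lemma}
\begin{proof}
Take $(G,p,H)$ far along a sequence witnessing feasibility. Deleting the edges that lie on no simple terminal path does not change $I(H)$, so we may assume that $G$ is a network. By continuity, we may assume $p\in\D$.

Replace every edge by $Q_p$. In each copy replacing an edge of $H$, mark one edge of influence $2\min\{p,1-p\}$. Call the resulting network $G'$ and its value $a$. Then $S=W(G',Q_{1-a},E)$ is a frame, and its marked edges form a union $H'$ of slots with
\[
 |H'|\le2|H|,\qquad \mu(H')\le2\mu(H),\qquad I:=I(H')\ge\tfrac32\min\{p,1-p\}\,I(H).
\]
The middle bound holds because a marked edge can be live in $S$ only if the corresponding edge of $H$ is live in its own copy of $G$. We may thus assume $I\ge2$, $|H'|\le I^{u+\varepsilon}$ and $\mu(H')\le I^{v+\varepsilon}$.

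Let $A_0=W$. Obtain $A_{n+1}$ from $S$ by filling $H'$ with $A_n$ and the other slots with $W$. By Lemma~\ref{lem:subst},
\[
 \lambda_{A_n}\asymp I^n,\qquad m_{A_n}=O(I^{(u+\varepsilon)n}),\qquad \mu(A_n)=O(I^{(v+\varepsilon)n}).
\]
One can also pass from $A_n$ to $A_{n+1}$ by replacing the innermost marked copies of $W$ by $A_1$, one orbit of the involution at a time. Each step changes $\lambda$ by at most $2|\lambda_{A_1}-\lambda_W|$. Each intermediate block has at most $m_{A_{n+1}}$ edges. It has $\mu\le\mu(A_n)+\mu(A_{n+1})$, since each term of its matrix $N$ in Lemma~\ref{lem:subst} occurs in $N_{A_n}$ or $N_{A_{n+1}}$. Stopping when $\lambda$ first reaches $T$ gives $A$.

For convexity, take blocks $A,A'$ for two feasible pairs, with targets $T^\theta$ and $T^{1-\theta}$. In $A[A']$, the quantities $m$ and $\lambda$ multiply and $\mu$ is submultiplicative. Let $T\to\infty$ and $\varepsilon\to0$.
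\end{proof}

\begin{lemma}\label{lem:mf}
The pair $(3,2)$ is feasible.
\end{lemma}
\begin{proof}
Join each pair of $n$ vertices by an independent Poisson$(2/n)$ number of edges. Join $s$ to $k=\lfloor n^{1/3}\rfloor$ of these vertices and $t$ to $k$ others. Averaged over the graph, the open edges among the $n$ vertices form the random graph $G(n,1-e^{-2p/n})$. Put $p_j=\frac12(1-jn^{-1/3})$ for fixed $j\ge1$. At $p_j$, two given vertices are connected in this random graph with probability at most
\[
 \sum_{i\ge1}n^{i-1}(2p_j/n)^i\le n^{-2/3}/j .
\]
Hence $\mathbb E\varphi(p_j)\le1/j$, and $\mathbb E|C_s\cup C_t|=O(n^{2/3})$ at $p_1$.

At $p_1$, the edge probability is at least $n^{-1}-2n^{-4/3}$. In $G(n,n^{-1}-2n^{-4/3})$, the size of the largest component divided by $n^{2/3}$ converges in law to a strictly positive random variable \cite{Ald}. Given its size, the largest component is a uniformly distributed set, ties being broken at random. So both terminals have an open edge to it with probability bounded below, and $\mathbb E\varphi(p_1)\ge4c$ for some $c>0$.

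Fix $j\ge1/c$. Then $\varphi(p_1)-\varphi(p_j)\ge c$ with probability at least $2c$. With probability tending to one, all non-terminal degrees are at most $\log n$. By Markov's inequality, for large $n$ some realisation has both of these properties and also has $\mu=O(n^{2/3}\log n)$ at $p_1$, hence at every $p\le p_1$. It has $O(n\log n)$ edges. The mean value theorem gives $p\in(p_j,p_1)$ with $\varphi'(p)\ge cn^{1/3}/j$.
\end{proof}

\subsection{Pruning a lattice}

\begin{lemma}\label{lem:prune}
Let $R$ be a rule and put $(u,v)=(x/z,y/z)$. If the edges of $R$ do not all have the same influence at $p_c$, then $(u-\varepsilon,v)$ is feasible for some $\varepsilon>0$. Otherwise $(u,v-\varepsilon)$ is feasible for some $\varepsilon>0$.
\end{lemma}
\begin{proof}
We work at $p_c$ and drop the subscript $R$. The edges of $R^n$ are words of length $n$ in the edges of $R$, and the influence of a word is the product of the influences of its letters.

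In the first case, choose an edge $e$ and a number $\theta$ with $1/m<\theta<I_e/\lambda$. Let $H_n$ consist of the words in which $e$ has frequency at least $\theta$. The law of large numbers gives $I(H_n)\sim\lambda^n$, and Chernoff's bound gives $|H_n|\le m^ne^{-cn}$ with $c>0$. Since $\mu(H_n)=O(\rho^n)$, the claim follows.

In the second case, let $T$ be the set of edges of $R^j$ incident to a terminal, and let $\mathbf h$ be a positive Perron vector of $N_R$. Both row sums of $N_T$ are at least $|T|/2$. So $N_T\mathbf h\ge c|T|\mathbf h$, with $c>0$ independent of $j$. Put $\theta=c|T|\rho^{-j}$ and $\theta_0=|T|m^{-j}$. As $\rho<m$, we can fix $j$ with $\theta>4\theta_0$.

View an edge $f$ of $R^{jn}$ as a word of length $n$ in the edges of $R^j$, and let $\#f$ count its letters in $T$. Since $T$ is invariant under the involution, Lemma~\ref{lem:subst} gives
\[
 \Bigl\|\sum_f2^{-\#f}N_f\Bigr\|=\bigl\|(N_R^j-\tfrac12N_T)^n\bigr\|=O\bigl(\rho^{jn}(1-\theta/2)^n\bigr).
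\]
Let $H_n=\{f:\#f\le2\theta_0n\}$. By Markov's inequality, $H_n$ contains at least half of the edges. All influences are equal, so $I(H_n)\ge\lambda^{jn}/2$. On the other hand,
\[
 \mu(H_n)=O\bigl(\rho^{jn}e^{(2\theta_0\log2-\theta/2)n}\bigr),
\]
and $2\theta_0\log2-\theta/2<0$.
\end{proof}

\begin{proposition}\label{prop:U}
The set $\mathcal U$ is open and convex. It contains the interior of $\mathcal D$, every triple with $x>y>\max\{1,2z\}$ and $x>3z>0$, and every class with $x/z>u_*$.
\end{proposition}
\begin{proof}
Openness is clear, and convexity follows from Lemma~\ref{lem:amp}. An interior point $(x,y,z)$ of $\mathcal D$ has $x>y>1$ and $z>0$. For small $\varepsilon>0$ there are classes arbitrarily close to $(x,y,z+\varepsilon)$, and these supply the required feasible pair. The second inclusion is Lemma~\ref{lem:mf}.

Now take a class with $u=x/z>u_*$. By Proposition~\ref{prop:ineq}, $v=y/z>2$. If $(u-\varepsilon,v)$ is feasible, move it slightly towards $(3,2)$. If $(u,v-\varepsilon)$ is feasible, move it slightly towards the pair of a class with smaller $x/z$. By Lemma~\ref{lem:prune} and convexity, we obtain a feasible pair that is smaller than $(u,v)$ in both coordinates.
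\end{proof}

\section{How every scale occurs}\label{sec:exact}

We now turn growth rates into exact values. The rule will be assembled from blocks with separate tasks. Spacers set the distance, an amplifier sets $\lambda$ up to a bounded error, and two reservoirs do the same for the mass. Two bounded blocks adjust congruences. Finally, a corrector supplies almost all of the edges and removes the remaining error.

Fix a vector $\bw=(w_1,1)^{\mathsf T}$ with $0<w_1\in3\D$, to be specified in Subsection~\ref{sec:assembly}. The \emph{response} of a block $G$ and its extension are
\[
 \br(G)=(\lambda_G,N_G\bw)\in\D^3,\qquad \hat\br(G)=(m_G,\br(G))\in\Z\times\D^3 .
\]
The denominators of $\br(G)$ are at most $2^{m_G+O(1)}$. If a block $G\ne E$ has $\br(G)=(\lambda,\rho\bw)$, then $\lambda_G=\lambda$. Also $\rho_G=\rho$, because $\bw$ is a positive eigenvector. By Lemma~\ref{lem:subst}, the response of a filled frame is the sum over slots of the kernel applied to the response of the filling. In particular,
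\begin{equation}\label{eq:linear}
 \hat\br(W(A,B,C))=\hat\bK\bigl(\hat\br(A)+\hat\br(B)\bigr)+\hat\bJ\,\hat\br(C),
 \qquad \hat\bK=\diag(2,\bK),\quad\hat\bJ=\diag(1,\bJ).
\end{equation}

Put $\Lambda=\D\times3\D\times\D$ and $\hat\Lambda=\Z\times\Lambda$. Both $\bK$ and $\bJ$ map $\D^3$ into $\Lambda$. Moreover $\bJ\Lambda=\D\times3\D\times9\D$, and the entry $22/16$ of $K$ is prime to $3$. Hence
\begin{equation}\label{eq:onto}
 \hat\bK\hat\Lambda+\hat\bJ\hat\Lambda=\hat\Lambda .
\end{equation}

A \emph{$k$-bundle} consists of $k$ parallel edges. Let $S_k=W(\text{$k$-edge path},\text{$k$-bundle},E)$. It is a frame by \eqref{eq:value}. Let $Y_k=S_k[W]$.

\subsection{Congruences}

Call a block \emph{good} if its response lies in $\Lambda$. The edge $E$ is good, as is $W(A,B,C)$ for all blocks $A,B,C$.

\begin{lemma}\label{lem:even}
There is a good block with an even number of edges.
\end{lemma}
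\begin{proof}
The triangle is a symmetric network of value $5/8$ with three edges. We first find one of the same value with ten edges. Join $s$ and $t$ to each of three vertices $o_1,o_2,o_3$. Link $o_1$ to $o_2$, and $o_2$ to $o_3$, by two-edge paths. Given that zero, one or two of the links are crossed, the terminals are disconnected with probability $27/64$, $21/64$ or $15/64$. The expected number of crossed links is $1/2$, so the value is $1-24/64=5/8$.

Next take three parallel terminal paths of length three, and join corresponding interior vertices of consecutive paths. Label the $i$th edge of the $j$th path $(i,j)$. This planar network is isomorphic to its dual by a map exchanging $(i,j)$ and $(j,i)$. Its value therefore remains $1/2$ if we place the two networks of value $5/8$ on $(2,1)$ and $(2,3)$, and mirror copies of $Q_{3/8}$ on $(1,2)$ and $(3,2)$. The result is a frame $S$ with $9+3+10+6=28$ edges. The good block $W(E,E,S[W])$ has $144$ edges.
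\end{proof}

\begin{lemma}\label{lem:generate}
Let $\Gamma$ be the group generated by the vectors $\hat\br(G)-\hat\br(E)$ with $G$ good. Then $\Gamma+n\hat\Lambda=\hat\Lambda$ for every $n\ge1$. In particular, $\Gamma$ spans $\mathbb Q^4$.
\end{lemma}
\begin{proof}
It suffices to show that the image $V$ of $\Gamma$ in $\hat\Lambda/\pi\hat\Lambda$ is everything for each prime $\pi$. For $\pi=2$ this is Lemma~\ref{lem:even}. For odd $\pi$ the quotient is $\mathbb F_\pi^4$. By \eqref{eq:linear}, $V$ is invariant under $\hat\bK$ and $\hat\bJ$, and it contains
\[
 \bd=\hat\br(W)-\hat\br(E)=\Bigl(4,\ \frac58,\ \frac{26w_1+24}{16},\ \frac{26w_1+37}{16}\Bigr).
\]

For $\pi=3$, divide the third coordinate by $3$ to obtain coordinates on $\hat\Lambda$. Modulo $3$ we then have $\hat\bK=\diag(2,0,0,1)$, $\hat\bJ e_4=2e_3$ and $\bd=(1,1,*,1)$. So $V$ contains $e_1$ and $e_4$, then $e_3$, and then $e_2$.

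Let $\pi\ge5$. The commutator $KJ-JK=\frac1{256}\mat{-6}{3}{-6}{6}$ is invertible modulo $\pi$, so $K$ and $J$ have no common eigenvector. The last two coordinates of $\bd$ do not both vanish: their difference is $13/16$, and modulo $13$ both equal $11/16$. Applying $\hat\bK\hat\bJ-\hat\bJ\hat\bK$ to $\bd$ gives a nonzero vector of $V$ in the span of $e_3,e_4$. Hence $V$ contains that span.

On the first two coordinates, $\hat\bK$ has eigenvalues $2,3/4$ and $\hat\bJ$ has eigenvalues $1,1/8$. The differences $5/4$ and $7/8$ do not both vanish, so $V$ is spanned by coordinate vectors. Now $\bd$ gives $e_1\in V$, and also $e_2\in V$ unless $\pi=5$. For $\pi=5$, differentiating \eqref{eq:value} gives
\[
 \lambda_{Y_2}=\Bigl(\frac{13}{16}+\frac{13}{16}+\frac{82}{256}\Bigr)\frac{13}8=\frac{249}{128}\cdot\frac{13}8\equiv3\pmod5 .
\]
So $\hat\br(W(E,E,Y_2))-\hat\br(W)$ has nonzero second coordinate.
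\end{proof}

Below, congruence modulo $n$ in $\Z\times\D^3$ means congruence modulo $n\Z\times n\D^3$.

\begin{lemma}\label{lem:residue}
For all $n\ge1$ and $\eta>0$ there are a finite set $\mathcal X$ of blocks and $X^0\in\mathcal X$ with the following properties. Every $X\in\mathcal X$ has $|\br(X)-\br(X^0)|\le\eta$. Every element of $\hat\Lambda$ is congruent modulo $n$ to $\hat\br(X)-\hat\br(X^0)$ for some $X\in\mathcal X$.
\end{lemma}
\begin{proof}
Let $q$ be the odd part of $n$, and choose $k\ge2$ with $2^k\equiv1\pmod q$. In $S_k$, fill the central slot with $G$, one bundle slot with $G'$, and the other slots with $W$. Call the resulting block $\Phi(G,G')$.

Kernels are polynomials over $\D$ in the values of the substituted networks. Modulo $q$, we may therefore give the paths value $1$ and the bundles value $0$. The central kernel becomes the identity, and the kernel of the two whole bundles becomes $\diag(1,\mat1102)$. Within a bundle, one edge is parallel to a network of value $h=1-2^{1-k}\equiv-1$, so it contributes the factor $\diag(1-h,\mat{1-h}{h}{0}{1})$. The product of these two matrices is twice the identity modulo $q$. Thus
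\begin{equation}\label{eq:translate}
 \hat\br(\Phi(G,G'))\equiv\hat\br(G)+2\hat\br(G')+\text{constant}\pmod n .
\end{equation}

Start from $G_0$ and apply $\Phi(\cdot,G_1),\dots,\Phi(\cdot,G_j)$ in turn, with all $G_i$ good. Compared with the choice $G_0=\dots=G_j=E$, the extended response changes modulo $n$ by
\[
 \hat\br(G_0)-\hat\br(E)+2\sum_{i=1}^j\bigl(\hat\br(G_i)-\hat\br(E)\bigr).
\]
The image of $\hat\Lambda$ modulo $n$ is a finite group. By Lemma~\ref{lem:generate}, the sum over $i$ can take every value in it once $j$ is large. The subgroup $2\hat\Lambda$ has index two, and Lemma~\ref{lem:even} provides a $G_0$ for the other coset. This gives a finite family with the required residues.

Finally, apply $\Phi(\cdot,E)$ the same large number of times to every member. By \eqref{eq:translate}, the differences modulo $n$ are unchanged. The real differences tend to zero, because the central kernel has norm less than one.
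\end{proof}

\subsection{Spacers and the corrector}

\begin{lemma}\label{lem:spacer}
Fix an odd integer $q$. For every large integer $L$ there is a block $D_L=W(A,B,E)$ with $O(L\log L)$ edges and $\lambda_{D_L}=O(1)$, whose central kernel is the identity modulo $q$. For every block $X$, the block $D_L(X)=W(A,B,X)$ has terminal distance $L$.
\end{lemma}
\begin{proof}
Let $j=\lfloor L/6\rfloor$, and let $k$ be the least integer with $k\ge2\log_2L$ and $2^k\equiv2\pmod q$. A series of $j$ $k$-bundles has value $\alpha=(1-2^{-k})^j$. A series of $j$ $(k+1)$-bundles has value $\alpha'=(1-2^{-k-1})^j$. Both values tend to $1$, and both total influences tend to $0$.

The numerator $P=(2^k-1)^j$ of $\alpha$ is coprime to $q$ and to the numerator $P'$ of $\alpha'$. The Chinese remainder theorem gives $a\in\D\cap[2/5,3/5]$, with denominator $2^{O(jk)}$, such that
\[
 a\equiv0\pmod P,\qquad a\equiv1\pmod{P'q}.
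\]
Then $a/\alpha$ and $(1-a)/\alpha'$ lie in $\D\cap(1/4,1)$ and have denominators $2^{O(jk)}$. Append $Q_{a/\alpha}$ and $Q_{(1-a)/\alpha'}$ in series to the two chains, and replace every edge by $W$. We obtain simple networks of values $a$ and $1-a$. They have $O(L\log L)$ edges, bounded total influence, and terminal distances in $[2j+2,2j+4]$.

Now replace their edges by $W$ once more, one edge at a time. The values are unchanged. Each step raises the distance by at most one, and at the end the distance has doubled. We can thus stop at networks $A$ and $B$ with distances $\lfloor L/2\rfloor$ and $\lceil L/2\rceil$. Their sizes and total influences have grown by bounded factors. The distance claim follows from \eqref{eq:dist}. Since $(a,1-a)\equiv(1,0)\pmod q$, the central kernel is the identity modulo $q$.
\end{proof}

\begin{lemma}\label{lem:corrector}
For every $r>0$ there are an odd integer $q$, integers $\kappa\ge1$ and $\kappa'$, and a sequence $\bx_N\in\D^3$ that converges in $\mathbb R^3$ and is eventually periodic modulo $q$, with the following property. For all large $N$, every vector
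\[
 \by\in2^{-N}\Z^3\quad\text{with}\quad \by\equiv\bx_N\pmod q,\qquad|\by-\bx_N|\le r
\]
is the response of a block with exactly $\kappa N+\kappa'$ edges.
\end{lemma}
\begin{proof}
\emph{The blocks.} By Lemma~\ref{lem:generate}, there are blocks $G_0,\dots,G_4$ with affinely independent extended responses. The \emph{comb} $W(A_0,E,W(A_1,E,\dots,W(A_{N-1},E,E)\dots))$ has response
\[
 \sum_{j<N}\bJ^j\bK\bigl(\br(A_j)+\br(E)\bigr)+\bJ^N\br(E).
\]
Take $2^h$ combs of length $N$, and merge them in $h$ rounds by the operation $(A,B)\mapsto W(A,B,E)$. The resulting response is $\bK^h$ times the sum of their responses, plus a vector $\bx'$ depending only on $h$.

In the reference configuration, at each position $j$, the blocks $G_0,\dots,G_4$ occur among the combs with multiplicities $2^{h-3}(4,1,1,1,1)$. The number of edges then has the form $\kappa N+\kappa'$, and the response is
\[
 \bx_N=\bx'+2^{h-3}\bK^h\Bigl(\sum_{j<N}\bJ^j\mathbf z+8\bJ^N\br(E)\Bigr),
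\]
where $\mathbf z\in\D^3$ is independent of $h$ and $N$. This sequence converges because $\|\bJ\|=15/16$. It is eventually periodic modulo any odd integer, because the bracket evolves by a fixed affine map of $\D^3$.

At each position we may change the multiplicities by integers $c_i$ with $|c_i|\le2^{h-3}$ and $\sum c_i=\sum c_im_{G_i}=0$. This preserves the number of edges. Without the size bound, the vectors $\bK\sum c_i\br(G_i)$ form a lattice $\Gamma_1$ of rank three. Hence, for some $c>0$ independent of $h$, we can realise every response
\begin{equation}\label{eq:digits}
 \bx_N+\bK^h\sum_{j<N}\bJ^j\bd_j,\qquad \bd_j\in\Gamma_1,\quad|\bd_j|\le c2^h .
\end{equation}
Put $\by'=\bK^{-h}(\by-\bx_N)$ and $M_N=\sum_{j<N}\bJ^j\Gamma_1$. We show that $\by'\in M_N$, and then that its digits can be taken small.

\emph{Membership.} Choose $c_0\ge0$ and an odd $q_0$ with $2^{c_0}q_0\Z^3\subset\Gamma_1$. Given $h$, choose an odd $q$ with $q\bK^{-h}\D^3\subset q_0\D^3$. Then $\by'\in q_0\D^3$, so some power of two multiplies $\by'$ into $\Gamma_1\subset M_N$.

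Let $\Z_{(2)}$ be the ring of rationals with odd denominator. The matrix $\bJ^{-1}=\diag(8,\frac83\mat{3}{-2}{-2}{2})$ has entries in $8\Z_{(2)}$, and
\[
 \bJ^{1-N}\by'=\bJ^{1-N}\bK^{-h}(\by-\bx')-2^{h-3}\Bigl(\sum_{j<N}\bJ^{j+1-N}\mathbf z+8\bJ\br(E)\Bigr).
\]
For large $h$, the second term lies in $2^{c_0}\Z_{(2)}^3$, uniformly in $N$. The first lies in $2^{2N-O_h(1)}\Z_{(2)}^3$. So for large $N$, some odd integer multiplies $\by'$ into $\bJ^{N-1}\Gamma_1\subset M_N$. The two multipliers are coprime, and therefore $\by'\in M_N$.

\emph{Small digits.} Write $\by'=\sum_{j<N}\bJ^j\bd_j$ with $\bd_j\in\Gamma_1$. The lattice $\Gamma_1\cap\bJ^{-1}\Gamma_1$ has rank three; let $C$ be its covering radius. For $j=N-1,\dots,1$ in turn, subtract from $\bd_j$ a nearest point $\mathbf g$ of this lattice, and add $\bJ\mathbf g$ to $\bd_{j-1}$. The sum is unchanged. Afterwards $|\bd_j|\le C$ for $j\ge1$, and so
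\[
 |\bd_0|\le|\by'|+15C\le r\|\bK^{-h}\|+15C .
\]
The eigenvalues of $\bK$ are $3/4$ and $(20\pm\sqrt{94})/16$, all greater than $1/2$. Thus $\|\bK^{-h}\|=o(2^h)$, and \eqref{eq:digits} applies once $h$ is fixed large enough.
\end{proof}

\subsection{Exact realisation}\label{sec:assembly}

\begin{theorem}\label{thm:exact}
For every interior point $(x,y,z)$ of $\mathcal D$ there are $\varepsilon>0$ and $\ell_0$ with the following property. Let $\ell\ge\ell_0$ and $m,\rho,\lambda$ be positive integers such that $\log_\ell m$, $\log_\ell\rho$, $\log_\ell\lambda$ are within $\varepsilon$ of $x,y,z$. Then some rule $R$ has $p_c=1/2$ and $(\ell_R,m_R,\rho_R,\lambda_R)=(\ell,m,\rho,\lambda)$.
\end{theorem}
\begin{proof}
We prove this for every $(x,y,z)\in\mathcal U$, which suffices by Proposition~\ref{prop:U}. Choose a feasible pair with $uz<x$ and $vz<y$. Take $\varepsilon$ so small that, uniformly over the permitted targets as $\ell\to\infty$,
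\begin{equation}\label{eq:room}
 \lambda\to\infty,\qquad \lambda^{v+\varepsilon}+\ell\log\ell=o(\rho),\qquad \lambda^{u+\varepsilon}+\rho=o(m).
\end{equation}

\emph{The shape of the rule.} Put $L_1=\lfloor\ell/2\rfloor$, and write $\lceil\ell/2\rceil=L_2+L_3$ with $|L_2-L_3|\le1$. We take
\[
 R=W\bigl(D_{L_1}(X_1),\ W(D_{L_2},D_{L_3},P),\ X_2\bigr),\qquad
 P=W\bigl(Y_k,\ W(A,C,E),\ Y_{k'}\bigr).
\]
Here $A$ will come from Lemma~\ref{lem:amp}, the blocks $X_1,X_2$ from Lemma~\ref{lem:residue}, and $C$ from Lemma~\ref{lem:corrector}. By \eqref{eq:dist}, $\ell_R=\ell$ whatever these blocks are. The responses of $A$ and $C$ enter $\br(R)$ through $\bT=\bK\bJ\bK^2$, and there are eight copies of $C$. The responses of $Y_k$ and $Y_{k'}$ enter through $\bK\bJ\bK$ and $\bK\bJ^2$.

\emph{The reservoirs and the choice of $\bw$.} In $S_k$, the paths contain $O(1)$ live edges on average, and the total influence is bounded. Outside an event of probability $O(2^{-k})$, both bundles are crossed and neither path is, even after one bundle edge is deleted. On that event the bundle on $s2$ lies in $C_s$. The bundle on $1t$ lies in $C_t$, and it lies in $C_s$ exactly when the central edge is open. Each bundle slot therefore has mass kernel $\mat{0}{3/2}{0}{2}+O(2^{-k})$. It follows that
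\[
 m_{Y_k}=O(k),\qquad\lambda_{Y_k}=O(1),\qquad N_{Y_k}\bw=c_{\bw}\,k\,(3,4)^{\mathsf T}+O(1),
\]
with $c_{\bw}>0$. The vectors $16K(3,4)^{\mathsf T}=(90,118)^{\mathsf T}$ and $16J(3,4)^{\mathsf T}=(42,54)^{\mathsf T}$ are linearly independent. So the positive vectors $KJK(3,4)^{\mathsf T}$ and $KJ^2(3,4)^{\mathsf T}$ span a cone with nonempty interior. Since $3\D$ is dense in $\mathbb R$, we can fix $\bw$ in that interior.

\emph{Approximation.} Suppose that the spacers and the blocks $X_i$ are given, and that the response of $C$ is formally set equal to a given bounded vector. These parts contribute $O(1)$ to the first coordinate of $\br(R)$ and $O(\ell\log\ell)$ to the other two. By Lemma~\ref{lem:amp}, we can choose $A$ so that the first coordinate is within a constant of $\lambda$, whatever $k$ and $k'$ are. By \eqref{eq:room}, the amount then missing from the last two coordinates is $\rho\bw+o(\rho)$, which lies in the cone. We can therefore choose $k,k'=O(\rho)$ so that
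\begin{equation}\label{eq:approx}
 |\br(R)-(\lambda,\rho\bw)|\le C_0 .
\end{equation}
The constant $C_0$ depends only on $u,v,\varepsilon$ and $\bw$. The given parts are subtracted exactly, and affect only how large $\ell$ must be.

\emph{The constants.} Apply Lemma~\ref{lem:corrector} with $r=\|\bT^{-1}\|(C_0+1)+1$. Let $\tau$ be an eventual period of $\bx_N$ modulo $q$. Fix $\bar\bx\in\D^3$ with $\bx_N\equiv\bar\bx\pmod q$ for all large multiples $N$ of $\tau$. Choose a multiple $n$ of $8\kappa\tau$ with $n\D^3\subset q\bT\D^3$. Take $\mathcal X$ from Lemma~\ref{lem:residue} with $\eta=1/3$, and take the spacers from Lemma~\ref{lem:spacer} for the odd part of $n$. Now let $\ell$ be large. Choose $A,k,k'$ as above, for $X_1=X_2=X^0$ and with $\br(C)$ set equal to $\lim\bx_N$.

\emph{Congruences.} Let $(m_0,\br_0)$ be the contribution to $\hat\br(R)$ of everything except the copies of $C$. Since $\bK$ and $\bJ$ map $\D^3$ into $\Lambda$, the vector
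\[
 \Delta=\bigl(m-8\kappa'-m_0,\ (\lambda,\rho\bw)-\bT\bar\bx-\br_0\bigr)
\]
lies in $\hat\Lambda$. By changing $X_1$ and $X_2$ within $\mathcal X$, we can change $(m_0,\br_0)$ modulo $n$ by any element of $\hat\bK\hat\Lambda+\hat\bJ\hat\Lambda$. By \eqref{eq:onto}, we can thus arrange that $\Delta\equiv0\pmod n$. The error in \eqref{eq:approx} grows by at most $(\|\bK\|+\|\bJ\|)\eta\le1$.

\emph{The correction.} Put
\[
 N=\frac{m-m_0-8\kappa'}{8\kappa},\qquad \by=\bT^{-1}\bigl((\lambda,\rho\bw)-\br_0\bigr).
\]
Then $N$ is a multiple of $\tau$, and $\by\in\bar\bx+q\D^3$. By \eqref{eq:room}, $m_0=o(m)$, so $N\sim m/(8\kappa)$. The denominators of $\by$ are at most $2^{m_0+O(1)}\le2^N$. Finally, $|\by-\bx_N|\le r$ for large $\ell$. Lemma~\ref{lem:corrector} gives a block $C$ with $\kappa N+\kappa'$ edges and response $\by$. For this choice, $R$ is a block with $m_R=m$ and $\br(R)=(\lambda,\rho\bw)$, as required.
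\end{proof}

\subsection{The scales of a class}

\begin{theorem}\label{thm:range}
The set $\mathcal D$ is convex, and $2\le u_*\le3$. Every class satisfies $x>y>\max\{1,2z\}$ and $z>0$. Every triple satisfying these inequalities and $x>3z$ is interior to $\mathcal D$, and so is every class with $x/z>u_*$.
\end{theorem}
\begin{proof}
The preceding proof gives $\mathcal U\subset\mathcal D$. By Proposition~\ref{prop:U}, $\mathcal U$ is therefore the interior of $\mathcal D$. For every class, $(x,y,z-\varepsilon)\in\mathcal U$ when $0<\varepsilon<z$. So $\mathcal D$ is the closure of $\mathcal U$ and is convex. The remaining assertions follow from Propositions~\ref{prop:ineq} and~\ref{prop:U}.
\end{proof}

\begin{theorem}\label{thm:scales}
For a class with $x/z>u_*$, the following are equivalent:
\textup{(i)} $x,y,z$ are rational;
\textup{(ii)} there is an integer $k\ge1$ such that $b^k$ is a scale of the class for every integer $b\ge2$;
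\textup{(iii)} the class contains three multiplicatively independent scales.
\end{theorem}
\begin{proof}
Assume (i). The class is interior to $\mathcal D$ by Theorem~\ref{thm:range}. Choose $k$ such that $kx,ky,kz$ are integers and $2^k\ge\ell_0$. Theorem~\ref{thm:exact}, applied to $(b^k,b^{kx},b^{ky},b^{kz})$, gives (ii). Taking $b=2,3,5$ gives (iii).

For (iii)$\Rightarrow$(i) we use \cite[Theorem~4.5]{N}: if one dimension of a class is irrational, then the logarithms of its scales span a $\mathbb Q$-vector space of dimension at most two.
\end{proof}

\begin{theorem}\label{thm:AE}
Some class with irrational ambient dimension contains two incommensurate scales if and only if there are multiplicatively independent integers $a,b\ge2$ and an irrational number $t$ such that $a^t$ and $b^t$ are integers.
\end{theorem}
\begin{proof}
Given such a class, take its two scales as $a,b$, and take $t=x$. Then $a^t$ and $b^t$ are edge counts. Conversely, $t$ is necessarily positive, so $(4+t,3,1)$ is interior to $\mathcal D$ by Theorem~\ref{thm:range}. For $\ell=a^k$ and $\ell=b^k$ with $k$ large, the numbers $\ell^{4+t},\ell^3,\ell$ are integers. Theorem~\ref{thm:exact} places both scales in this class.
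\end{proof}

\subsection{Discussion}\label{sec:discussion}

Incommensurate scales are the normal behaviour of rational classes, and such classes are dense among all classes. Assuming the four exponentials conjecture, each class with $x/z>u_*$ contains either exactly one commensurability class of scales or all of them. Theorem~\ref{thm:AE} shows that an unconditional proof that irrational classes have commensurate scales would settle the Alaoglu--Erd\H os problem for integers.

We leave three questions open.
\begin{enumerate}
\item Is the infimum $u_*$ attained? If not, Theorem~\ref{thm:scales} holds for every class. By Lemma~\ref{lem:prune} and Theorem~\ref{thm:exact}, all edges of a minimising rule would have the same influence.
\item What is the boundary of $\mathcal D$ in the region $x\le3z$? Finding $u_*$ amounts to finding the optimal exponent for Moore--Shannon amplification by undirected read-once networks; see \cite{MS,DZ}.
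\item Which irrational algebraic numbers can be prescribed as $\rho_R$ and $\lambda_R$? Our rules have $p_c=1/2$, which forces $\lambda_R$ to be a dyadic rational.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AE} L.~Alaoglu and P.~Erd\H os, \emph{On highly composite and similar numbers}, Trans. Amer. Math. Soc. 56 (1944), 448--469.
\bibitem{Ald} D.~Aldous, \emph{Brownian excursions, critical random graphs and the multiplicative coalescent}, Ann. Probab. 25 (1997), 812--854.
\bibitem{ABMT} C.~Alves, R.~Baldasso, C.~G.~Moreira and A.~Teixeira, \emph{Percolation on hierarchical lattices}, arXiv:2606.11503 (2026).
\bibitem{BO} A.~N.~Berker and S.~Ostlund, \emph{Renormalisation-group calculations of finite systems: order parameter and specific heat for epitaxial ordering}, J. Phys. C 12 (1979), 4961--4975.
\bibitem{Bop} R.~B.~Boppana, \emph{Amplification of probabilistic Boolean formulas}, Proc. 26th IEEE FOCS (1985), 20--29.
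\bibitem{DZ} M.~Dubiner and U.~Zwick, \emph{Amplification and percolation}, Proc. 33rd IEEE FOCS (1992), 258--267.
\bibitem{GK} R.~B.~Griffiths and M.~Kaufman, \emph{Spin systems on hierarchical lattices. Introduction and thermodynamic limit}, Phys. Rev. B 26 (1982), 5022--5032.
\bibitem{HK} B.~M.~Hambly and T.~Kumagai, \emph{Diffusion on the scaling limit of the critical percolation cluster in the diamond hierarchical lattice}, Comm. Math. Phys. 295 (2010), 29--69.
\bibitem{HS} P.~R.~Hauser and V.~K.~Saxena, \emph{Geometrical phase transitions on hierarchical lattices and universality}, Phys. Rev. B 34 (1986), 8193--8195.
\bibitem{KS} H.~Kesten and B.~P.~Stigum, \emph{Additional limit theorems for indecomposable multidimensional Galton--Watson processes}, Ann. Math. Statist. 37 (1966), 1463--1481.
\bibitem{MS} E.~F.~Moore and C.~E.~Shannon, \emph{Reliable circuits using less reliable relays}, J. Franklin Inst. 262 (1956), 191--208 and 281--297.
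\bibitem{N} Z.~Neroli, \emph{Iterated Graph Systems (II): Bernoulli percolation and critical-exponent universality classes on hierarchical lattices}, arXiv:2610.10469v1 (2026).
\bibitem{OS} R.~O'Donnell and R.~A.~Servedio, \emph{Learning monotone decision trees in polynomial time}, SIAM J. Comput. 37 (2007), 827--844.
\bibitem{Val} L.~G.~Valiant, \emph{Short monotone formulae for the majority function}, J. Algorithms 5 (1984), 363--366.
\bibitem{Wal} M.~Waldschmidt, \emph{The four exponentials problem and the Schanuel conjecture}, in Mathematics Going Forward, Springer, 2023.
\bibitem{WB} D.~Wilhelm and J.~Bruck, \emph{Stochastic switching circuit synthesis}, Proc. IEEE International Symposium on Information Theory (2008).
\end{thebibliography}

\end{document}
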